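# Hopf–Rinow, Palais–Smale and periodic orbits on groups of smooth diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study right-invariant Sobolev metrics of any real order $s>\frac12\dim M+1$ on the groups of all, volume-preserving, or symplectic diffeomorphisms of a closed manifold $M$. We prove that every geodesic is as smooth as its endpoints, so any two isotopic smooth diffeomorphisms are joined by a smooth minimizing geodesic. We also prove that the energy satisfies the Palais–Smale condition. These results answer a question of Bruveris for these metrics and solve a problem of Bauer and Maier. Both extend to magnetic geodesics. They give smooth connecting orbits above Mañé's critical value without an invariant primitive, a Lyusternik–Fet theorem, and an almost-existence theorem for periodic orbits.

## 1. Introduction

### Setting

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d$, and let $s>d/2+1$ be real. Let $\omega$ be zero, a volume form, or a symplectic form. Let $\mathcal D^s$ be the group of $H^s$ diffeomorphisms of $M$. We denote by $G$ the identity component of the subgroup preserving $\omega$, by $e$ its identity, and by $\mathfrak g$ the space $T_eG$.

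For $k\in\{0,1,\dots,\infty\}$, the sets $G^k$ and $\mathfrak g^k$ consist of the elements of class $H^{s+k}$. Thus $G^\infty$ is a group of smooth diffeomorphisms.

Fix a positive definite, self-adjoint, elliptic classical pseudodifferential operator $A$ of order $2s$ on $TM$, for example $(1+\nabla^*\nabla)^s$. The inner product
$$\langle u,v\rangle=\int_M g(Au,v),\qquad \|u\|^2=\langle u,u\rangle,$$
defines a strong right-invariant metric on the half-Lie group $G$. The velocity of a path $\varphi$ is $u=\dot\varphi\circ\varphi^{-1}$.

A *magnetic field* is a smooth closed right-invariant two-form $\sigma$ on $G$. Its Lorentz force $Y$ is defined by $\langle Yu,v\rangle=\sigma(u,v)$. **We assume throughout that $Y$ is a compact operator on $\mathfrak g$.** This includes $\sigma=0$ and all fields on $G$ satisfying the hypotheses of the main theorem of [MR1] (see §6).

Magnetic geodesics solve $\nabla_t\dot\varphi=Y\dot\varphi$ and have constant energy $\kappa=\frac12\|u\|^2$. We write $\operatorname{Exp}(u_0)=\varphi(1)$ for the solution with initial data $(e,u_0)$. Mañé's critical value of the universal cover is
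$$c_u=\inf\Big\{\kappa>0:\ \int_\Delta\sigma\le\sqrt{2\kappa}\ \operatorname{length}(\partial\Delta)\ \text{ for all smooth discs }\Delta\text{ in }G\Big\}\in[0,\infty].$$

### Previous results

*Minimizers.* Bruveris and Vialard [BV] proved that minimizing geodesics exist in the Sobolev completion $G$. Bauer, Harms and Michor [BHM] extended this to half-Lie groups under $L^2$-regularity and weak closedness hypotheses. Maier and Ruscelli treated magnetic fields with a right-invariant primitive [MR1], and then Tonelli Lagrangians [MR2]. For the smoother groups $G^k$, the theorems of [BHM, MR1] give geodesic completeness but no connecting geodesics.

*Regularity.* Bruveris [B] asked whether a geodesic is as smooth as its endpoints, and proved this when the endpoints are not conjugate. Heslin [H] allowed conjugate endpoints on flat tori, for geodesics already known to be fairly regular. For a metric of integer order $s$ on the full group he requires class $H^q$ with $q>d/2+2s+5$. The minimizers of [BV] are only known to be $H^s$, and their endpoints may be conjugate.

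*Periodic orbits.* Bauer and Maier [BM] found closed geodesics in nontrivial homotopy classes. They proved a Lyusternik–Fet theorem conditional on a Palais–Smale condition, and call its validity on Sobolev diffeomorphism groups their "most immediate open problem". They name an almost-existence theorem for periodic orbits as an ultimate goal.

### New results

**Theorem A (Hopf–Rinow in the smooth category).** *Any two elements of $G^\infty$ are joined by a length-minimizing geodesic that is $C^\infty$ on $[0,1]\times M$. Moreover, the following hold for every $\sigma$ and every $0\le k\le\infty$.*

1. *A magnetic geodesic in $G$ that lies in $G^k$ at two different times lies in $G^k$ at all times, with velocity in $\mathfrak g^k$.*
2. *If $u_n$ is bounded in $\mathfrak g$ and $\operatorname{Exp}(u_n)$ converges in $G^k$, then a subsequence of $u_n$ converges in $\mathfrak g^k$.*

**Theorem B (Palais–Smale).** *The energy satisfies the Palais–Smale condition on the space of $H^1$ paths in $G$ with fixed endpoints. On the free loop space it satisfies the condition modulo right translations.*

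**Theorem C (connecting orbits).** *Let $\kappa>c_u$ and $\psi\in G^k\setminus\{e\}$. Every homotopy class of paths from $e$ to $\psi$ contains a magnetic geodesic of energy $\kappa$ that lies in $G^k$ and minimizes the free-time action in its class.*

*There are infinitely many magnetic geodesics of energy $\kappa$ in $G^k$ from $e$ to $\psi$, counted as parametrized paths, if $\pi_1(G)$ is infinite or $\pi_{2j+1}(G)\otimes\mathbb Q\neq0$ for some $j\ge1$. For $0<\kappa<c_u$ the action is unbounded below in every class.*

**Theorem D (periodic orbits).** *There is a contractible periodic magnetic geodesic of energy $\kappa$ in $G^\infty$*

1. *for almost every $\kappa\in(0,c_u)$;*
2. *for every $\kappa>c_u$, provided $\pi_j(G)\ne0$ for some $j\ge2$.*

So if $G$ is not aspherical, almost every energy level carries a smooth periodic orbit. Taking $\sigma=0$, the group $G^\infty$ then has a nonconstant contractible closed geodesic.

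For example, let $M=S^d$ with $d\ge2$, and let $\omega$ be zero or the round volume form. Orthonormalizing the image of a fixed frame retracts $G$ onto $SO(d+1)$. Hence $\pi_3(G)\otimes\mathbb Q\neq0$, and the topological hypotheses of Theorems C and D hold.

Section 6 gives two further examples. The first shows that Theorem C covers fields with no invariant primitive, a hypothesis that [MR1] considered most likely necessary. The second is a Hilbert Lie group with a strong invariant metric whose exponential map is not onto. Thus our theorems do not follow from invariance and completeness alone.

We make no claim for $s\le d/2+1$, and in particular none for the Euler equations.

## 2. Preliminaries

Embed $M$ isometrically in $\mathbb R^N$ and put $\mathbb H=H^s(M,\mathbb R^N)$. Then $G\subset\mathbb H$, and $e$ is the inclusion of $M$. We write $|\cdot|_q$ for the $H^q$ norm and $|\cdot|_\infty$ for the supremum norm. On the space $\mathfrak X\subset\mathbb H$ of $H^s$ vector fields, $\|\cdot\|$ is equivalent to $|\cdot|_s$.

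Let $P(x)$ be the orthogonal projection onto $T_xM$. Put $\partial_wf=df(w)$, so that $\nabla_wv=P\partial_wv$. Put $R_\varphi f=f\circ\varphi$.

We use the following known facts.

**(T1)** For $q>d/2$ one has $|fh|_q\le C(|f|_\infty|h|_q+|f|_q|h|_\infty)$. For smooth $Q$, the map $f\mapsto Q(\cdot,f)$ is smooth on $H^q$ and bounded on bounded sets [T]. By Taylor's formula, if $Q(x,\cdot)$ vanishes to second order at $0$, then $|Q(\cdot,f)|_q\le C_r|f|_\infty$ for $|f|_q\le r$.

**(T2)** Composition $H^{s+k}\times\mathcal D^s\to H^s$ is $C^k$ [IKT]. The group $G$ is a topological group, closed in $\mathcal D^s$, and an embedded submanifold of $\mathbb H$ [EM]. Hodge theory applied to $\iota_w\omega$ shows that $\mathfrak g^\infty$ is dense in $\mathfrak g$ and that $\operatorname{dist}(w,\mathfrak g)\le C|\mathcal L_w\omega|_{s-1}$ for $w\in\mathfrak X$.

**(T3)** The right-invariant metric defined by $A$ is smooth and strong on $\mathcal D^s$ [BBCEK].

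**(T4)** The flow of $u\in L^1([0,1],\mathfrak X)$ lies in $C([0,1],\mathcal D^s)$ and depends continuously on $u$ [BV]. By approximation, the flow stays in $G$ if $u$ takes values in $\mathfrak g$.

**(T5)** If $\Lambda$ is pseudodifferential of order $s$ and $f$ is scalar, then [KP], [T, §3.6]
$$|[\Lambda,f]h|_0\le C\big(|f|_{C^1}|h|_{s-1}+|f|_s|h|_\infty\big).$$

The magnetic equation is a smooth ODE on $TG$. Its local existence time is uniform for bounded initial velocities at $e$. By right invariance and conservation of energy, its flow is global.

For an $H^1$ path $\varphi:[0,1]\to G$ with $\varphi(0)=e$, put
$$E(\varphi)=\tfrac12\int_0^1\|u\|^2dt,\qquad \ell(\varphi)=\sqrt{2E(\varphi)}.$$
For smooth vector fields put $b(w;u,v)=\frac12\big(\langle\nabla_wu,v\rangle+\langle u,\nabla_wv\rangle\big)$.

**Lemma 1.** *The form $b$ extends to a bounded trilinear form on $\mathfrak X$, and*
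$$|b(w;z,z)|\le C\big(|w|_{C^1}\|z\|^2+\|w\|\,|z|_{C^1}\|z\|\big).\tag{1}$$
*If $\ell(\varphi)\le r$, the operators $R_{\varphi(t)}^{\pm1}$ on $\mathbb H$ have norm at most $C_r$. In particular $\varphi(t)^{\pm1}$ is bounded in $\mathbb H$.*

*Proof.* The operator $\Lambda=A^{1/2}$ is pseudodifferential of order $s$ [Se]. Integration by parts gives
$$b(w;z,z)=\int g([\Lambda,\nabla_w]z,\Lambda z)-\tfrac12\int(\operatorname{div}w)\,|\Lambda z|^2.$$
Write $w=\sum w^jX_j$, where the $X_j$ are the tangential parts of the coordinate vectors of $\mathbb R^N$. Then
$$[\Lambda,\nabla_w]=\sum_j\big([\Lambda,w^j]\nabla_{X_j}+w^j[\Lambda,\nabla_{X_j}]\big).$$
The operator $[\Lambda,\nabla_{X_j}]$ has order $s$, because $\nabla_{X_j}$ has scalar principal symbol. So (T5) gives (1), and polarization gives boundedness.

For smooth $u$ and $f$, the function $f_t=f\circ\varphi(t)^{-1}$ solves $\partial_tf_t=-\partial_uf_t$. The same commutator computation for functions gives $\big|\frac d{dt}|f_t|_s^2\big|\le C\|u\|\,|f_t|_s^2$. Gronwall's inequality bounds $R_{\varphi(t)}^{\pm1}$. The general case follows from (T2) and (T4). ∎

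### The first variation

Let $\pi:\mathbb H\to\mathfrak g$ be $P$ followed by the $\langle\cdot,\cdot\rangle$-orthogonal projection $\mathfrak X\to\mathfrak g$. Put $\pi_\varphi=R_\varphi\pi R_\varphi^{-1}$. This operator is multiplication by $P\circ\varphi$ followed by the orthogonal projection $T_\varphi\mathcal D^s\to T_\varphi G$. By (T1)–(T3), the map $\varphi\mapsto\pi_\varphi\in L(\mathbb H)$ is smooth.

Let $\Gamma(u)$ be its derivative at $e$ in the direction $u$. Its derivative at $\varphi$ in the direction $R_\varphi u$ is then $R_\varphi\Gamma(u)R_\varphi^{-1}$. We have
$$|\Gamma(u)f|_s\le C\|u\|\,|f|_s,\qquad \pi\,\Gamma(u)\,\pi=0,\tag{2}$$
where the second identity comes from differentiating $\pi_\varphi^2=\pi_\varphi$.

Let $W$ be an $H^1$ field tangent to $G$ along $\varphi$, with $W(0)=0$. Put
$$w=R_\varphi^{-1}W,\qquad Dw=R_\varphi^{-1}\dot W,\qquad \|W\|_*=\|\dot W\|_{L^2([0,1],\mathbb H)}.$$

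The metric is the restriction of the smooth family of bilinear forms $\langle\pi R_\varphi^{-1}\cdot,\pi R_\varphi^{-1}\cdot\rangle$ on $\mathbb H$. The derivative of this family at $e$ in the direction $w$, evaluated on $(u,u)$, is $-2b(w;u,u)$. For $u,w\in\mathfrak g^\infty$ this is a direct computation, and it extends to $\mathfrak g$ by continuity. Right invariance therefore gives
$$dE(W)=\int_0^1\big(\langle u,\pi Dw\rangle-b(w;u,u)\big)\,dt.\tag{3}$$
We also put
$$\vartheta(W)=\int_0^1\sigma(w,u)\,dt .$$
When $\ell(\varphi)\le r$, both functionals are bounded by $C_r\|W\|_*$.

If $W=\pi_\varphi F$ with $F\in H^1([0,1],\mathbb H)$, and $f=R_\varphi^{-1}F$, then
$$w=\pi f,\qquad Dw=\pi R_\varphi^{-1}\dot F+\Gamma(u)f.\tag{4}$$

Let $\Omega_\psi\subset H^1([0,1],\mathbb H)$ be the Hilbert submanifold of paths in $G$ from $e$ to $\psi$. By the usual calculus of variations in charts, $dE=T\vartheta$ on $T_\varphi\Omega_\psi$ if and only if $t\mapsto\varphi(t/T)$ is a magnetic geodesic on $[0,T]$.

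The next lemma controls Taylor remainders in $H^s$ for maps that are bounded in $H^s$ but close to the identity only in $C^1$.

**Lemma 2.** *Let $\eta\in G$ and $f=e-\eta$, with $|f|_s\le r$. For every smooth $v:M\to\mathbb R^N$,*
$$|f-\pi f|_s\le C_r|f|_{C^1},\qquad |v\circ\eta-v+\partial_{\pi f}v|_s\le C_{r,v}|f|_{C^1}.$$

*Proof.* Let $\nu$ be the nearest-point projection onto $M$, so that $D\nu=P$ on $M$. Using cutoffs, extend $v\circ\nu$ and $\nu^*\omega$ from a neighbourhood of $M$ to $\tilde v$ and $\tilde\omega$ on $\mathbb R^N$.

The expression $\tilde v(x-f(x))-v(x)+\partial_{Pf}v(x)$ vanishes to second order in $f(x)$. By (T1),
$$|v\circ\eta-v+\partial_{Pf}v|_s\le C_{r,v}|f|_\infty.\tag{5}$$
Taking $v=e$ gives $|f-Pf|_s\le C_r|f|_\infty$.

For arbitrary $f$, the form $(e-f)^*\tilde\omega-\omega$ is a smooth function of the 1-jet of $f$, with linear part $-\mathcal L_{Pf}\omega$. For our $f$ it vanishes, since $\eta^*\omega=\omega$. Applying (T1) with $q=s-1>d/2$ gives $|\mathcal L_{Pf}\omega|_{s-1}\le C_r|f|_{C^1}$. By (T2), $|Pf-\pi f|_s\le C_r|f|_{C^1}$. This proves the first estimate, and the second follows from (5). ∎

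## 3. The Palais–Smale condition

**Theorem 3.** *Let $\psi_n\to\psi$ in $G$, let $\varphi_n\in\Omega_{\psi_n}$ have bounded energy, and let $T_n\in\mathbb R$ be bounded. Suppose that*
$$|dE(W)-T_n\vartheta(W)|\le\epsilon_n\|W\|_*\quad\text{for all }W\in T_{\varphi_n}\Omega_{\psi_n},\qquad\epsilon_n\to0.\tag{6}$$
*Then a subsequence converges in $H^1([0,1],\mathbb H)$ to an element of $\Omega_\psi$.*

The proof tests (6) with the projection of $\varphi_n-\varphi$, where $\varphi$ is the weak limit. Each of the two terms in (3) then contains a top-order error that weak convergence does not control. These two errors cancel.

*Proof.* Pass to a subsequence whose velocities satisfy $u_n\rightharpoonup u$ in $L^2([0,1],\mathfrak g)$. Fix an orthonormal basis of $\mathfrak g$ consisting of smooth fields. Let $Q_m$ be the orthogonal projection onto the span of the first $m$ of them.

**Step 1: $u_n\to u$ in $L^2([0,1],C^1)$.** Fix $\xi\in\mathfrak g^\infty$. Put $y_n=\langle u_n,\xi\rangle$, $y=\langle u,\xi\rangle$, and
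$$\theta_n(t)=\int_0^t(y_n-y)-t\int_0^1(y_n-y).$$
Then $\theta_n$ is bounded in $H^1_0(0,1)$ and tends to $0$ uniformly.

Test (6) with $W=\theta_n\,\xi\circ\varphi_n$. Here $w=\theta_n\xi$ and $Dw=\theta_n'\xi+\theta_n\partial_{u_n}\xi$, so $\|W\|_*$ is bounded. By (3) we get $\int\theta_n'y_n\to0$, and hence $\int y_n(y_n-y)\to0$. Together with weak convergence, this gives $y_n\to y$ in $L^2$.

Thus $Q_mu_n\to Q_mu$ in $L^2$ for every $m$. The inclusion $\mathfrak g\subset C^1$ is compact, so $\|1-Q_m\|_{L(\mathfrak g,C^1)}\to0$. This proves Step 1.

**Step 2: the test field.** Let $\varphi$ be the flow of $u$. By Step 1 and Gronwall's inequality, $\varphi_n\to\varphi$ uniformly on $[0,1]\times M$. In particular $\varphi\in\Omega_\psi$. Put
$$\eta_n=\varphi\circ\varphi_n^{-1},\qquad f_n=e-\eta_n,\qquad W_n=\pi_{\varphi_n}(\varphi_n-\varphi).$$
By (4),
$$w_n=\pi f_n,\qquad Dw_n=u_n-\pi(u\circ\eta_n)+\Gamma(u_n)f_n.\tag{7}$$
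By Lemma 1, the operators $R_{\eta_n(t)}$ and the elements $f_n(t)\in\mathbb H$ are uniformly bounded. Hence $\|W_n\|_*$ is bounded.

Since $f_n\to0$ uniformly, $f_n(t_n)\rightharpoonup0$ in $\mathbb H$ for every sequence $t_n$. The operator $Y$ and the inclusion $\mathbb H\subset C^1$ are compact. Using also Lemma 2, we obtain
$$\sup_t\big(|f_n|_{C^1}+|w_n|_{C^1}+\|Yw_n\|+|f_n-\pi f_n|_s\big)\to0.\tag{8}$$

The field $Z_n=\pi_{\varphi_n}\big(t(\psi_n-\psi)\big)$ satisfies $\|Z_n\|_*\to0$, by (4). The difference $W_n-Z_n$ vanishes at both ends, so it is admissible in (6). Also $\vartheta(W_n)\to0$, by (8). Therefore
$$dE(W_n)\to0.\tag{9}$$

**Step 3: the cancellation.** Given $\epsilon>0$, choose $m$ so that $v=Q_mu$ satisfies $\|u-v\|_{L^2([0,1],\mathfrak g)}\le\epsilon$. Below, $o(1)$ refers to $n\to\infty$ with $m$ fixed. The constants in $O(\epsilon)$ are independent of $n$ and $m$.

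Consider the first term of (3). By (2) and (8),
$$\int\langle u_n,\pi\Gamma(u_n)f_n\rangle=\int\langle u_n,\pi\Gamma(u_n)(f_n-\pi f_n)\rangle=o(1).$$
Apply Lemma 2 to each of the first $m$ basis fields. In $L^2([0,1],\mathbb H)$ this gives
$$u\circ\eta_n=v\circ\eta_n+O(\epsilon)=u-\partial_{w_n}v+O(\epsilon)+o(1).$$
Since $u_n\in\mathfrak g$, we have $\langle u_n,\pi\partial_{w_n}v\rangle=\langle u_n,\nabla_{w_n}v\rangle$. So (7) yields
$$\int\langle u_n,\pi Dw_n\rangle=\int\langle u_n,u_n-u\rangle+\int\langle u_n,\nabla_{w_n}v\rangle+O(\epsilon)+o(1).\tag{10}$$

For the second term of (3), put $z_n=u_n-v$. Since $v(t)$ is smooth, the definition of $b$ gives
$$b(w_n;u_n,u_n)=\langle u_n,\nabla_{w_n}v\rangle+\int_Mg(\nabla_{w_n}z_n,Av)+b(w_n;z_n,z_n).$$
The middle term is at most $C_m|w_n|_\infty\|z_n\|\,\|u\|$ in absolute value, so its time integral is $o(1)$. By (1), (8) and Step 1,
$$\int|b(w_n;z_n,z_n)|\le o(1)+C\|z_n\|_{L^2([0,1],C^1)}\le o(1)+C\epsilon.$$
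Hence
$$\int b(w_n;u_n,u_n)=\int\langle u_n,\nabla_{w_n}v\rangle+O(\epsilon)+o(1).\tag{11}$$

Subtract (11) from (10) and use (9). Since $\epsilon$ is arbitrary, $\int\langle u_n,u_n-u\rangle\to0$. Thus $u_n\to u$ strongly in $L^2([0,1],\mathfrak g)$.

**Step 4: convergence of the paths.** By (T4), $\varphi_n\to\varphi$ in $C([0,1],G)$. We have
$$\dot\varphi_n-\dot\varphi=R_{\varphi_n}(u_n-u)+(R_{\varphi_n}-R_\varphi)u.$$
The first term tends to $0$ in $L^2([0,1],\mathbb H)$ by Lemma 1. The second does so by (T2) and dominated convergence. ∎

**Proof of Theorem B.** The Palais–Smale condition refers to the intrinsic norm $\big(\int\|W\|^2+\|\nabla_tW\|^2\big)^{1/2}$. The difference $\nabla_tW-\dot W$ is a smooth, right-equivariant, $\mathbb H$-valued tensor in $(\dot\varphi,W)$. By Lemma 1, the intrinsic norm is therefore at most $C_r\|W\|_*$ when $\ell\le r$.

Right translations are isometries, so we may translate a Palais–Smale sequence of paths or free loops so that each member starts at $e$. Restricting to variations that vanish at the endpoints gives (6) with $T_n=0$. Theorem 3 applies. ∎

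## 4. Geodesics are as smooth as their endpoints

For $X_1,\dots,X_m\in\mathfrak g^\infty$ and $\tau\in\mathbb R^m$, put $h_\tau=\exp(\tau_1X_1)\circ\dots\circ\exp(\tau_mX_m)$, where $\exp$ denotes the flow of a vector field. The use of these families to detect regularity goes back to [EM]; see also [B].

**Lemma 4.** *Let $k<\infty$. An element $f\in\mathbb H$ is of class $H^{s+k}$ if and only if all the maps $\tau\mapsto f\circ h_\tau\in\mathbb H$ are $C^k$ near $0$. The norm $|f|_{s+k}$ is equivalent to a finite sum of $H^s$ norms of derivatives of these maps at $0$, of order at most $k$.*

*Proof.* Necessity is (T2). Conversely, in the sense of distributions,
$$\partial_{\tau_1}\cdots\partial_{\tau_j}\big|_{\tau=0}\,f\circ h_\tau=\partial_{X_j}\cdots\partial_{X_1}f.$$
Finitely many fields in $\mathfrak g^\infty$ span every tangent space of $M$. When $\omega\ne0$ and $d\ge2$, take divergence-free or Hamiltonian fields supported in charts. The remaining cases are immediate. The products of at most $k$ such fields generate all differential operators of order at most $k$ over $C^\infty(M)$. ∎

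If $\varphi$ is the magnetic geodesic with initial data $(e,u_0)$, then $\varphi\circ h_\tau$ is the one with initial data
$$V_\tau=(h_\tau,u_0\circ h_\tau)\in TG.$$
The magnetic flow is smooth. By Lemma 4, if $u_0\in\mathfrak g^k$ then $\varphi(t)$ and $\dot\varphi(t)$ are of class $H^{s+k}$ for all $t$.

Suppose now that the initial velocity is $u_0+\lambda v$ with $u_0,v\in\mathfrak g^\infty$. Then $\varphi_\lambda(t)(h_\tau(x_0))$ is smooth in $(\lambda,t,\tau)$. We can choose $h_\tau$ so that $\tau\mapsto h_\tau(x_0)$ is a chart at $x_0$. Hence $\varphi_\lambda(t)(x)$ is smooth in $(\lambda,t,x)$.

The next proposition follows the method of Ebin, Misiołek and Preston [EMP, MP]. We need it for velocities that are only $H^s$, for real $s$, and with a magnetic term, so we give the proof.

**Proposition 5.** *For every $u_0\in\mathfrak g$, the operator $d\operatorname{Exp}(u_0)$ is Fredholm of index zero.*

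*Proof.* **Step 1: smooth $u_0$.** Let $u_0,v,\xi\in\mathfrak g^\infty$ and consider the family $\varphi_\lambda$ above. Let $U=U(t)$ be push-forward by $\varphi_\lambda(t)$, which is a bounded invertible operator on $\mathfrak g$. Write $\partial_\lambda\varphi=w\circ\varphi$ and $w=Uy$. Direct differentiation gives
$$\partial_\lambda u=\partial_tw+[u,w]=U\dot y,\qquad\partial_\lambda(U\xi)=-[w,U\xi].$$

Test $dE=\vartheta$ with the variation $\varphi(t)\circ\exp(\tau\theta(t)\xi)$, where $\theta\in C_c^\infty(0,1)$. Its velocity has derivative $\theta'U\xi$ in $\tau$, so
$$\partial_t\langle u,U\xi\rangle=\sigma(u,U\xi).\tag{12}$$

Next pull back $\sigma$ by $(t,\lambda,\tau)\mapsto\varphi_\lambda(t)\circ\exp(\tau\xi)$. The right-trivialized partial derivatives are $u$, $w$ and $U\xi$, and none of them depends on $\tau$. So $d\sigma=0$ gives $\partial_\lambda\sigma(u,U\xi)=\partial_t\sigma(w,U\xi)$.

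Differentiate (12) at $\lambda=0$ and integrate in $t$. The result is
$$\langle U\dot y,U\xi\rangle=\langle v,\xi\rangle+\int_Mg(Au,[Uy,U\xi])+\langle YUy,U\xi\rangle.$$
Write the last two terms as $\langle K(t)y,\xi\rangle$. The integral is bounded by $C|y|_{C^1}|\xi|_{C^1}$, and $Y$ is compact. So the $K(t)$ are uniformly bounded compact operators on $\mathfrak g$. With $B(t)=U^{-1}(U^{-1})^*$ we obtain
$$\dot y=B(t)\big(v+K(t)y\big),\qquad y(0)=0.$$

By Gronwall's inequality, the solution depends boundedly on $v\in\mathfrak g$. If $v_n\rightharpoonup0$, then $y_n(t)\rightharpoonup0$, and so $K(t)y_n(t)\to0$ for each $t$. By dominated convergence, the operator $K_1v=\int_0^1BKy\,dt$ is compact. By density of $\mathfrak g^\infty$,
$$d\operatorname{Exp}(u_0)=R_{\varphi(1)}U(1)\,(\bar B+K_1),\qquad\bar B=\int_0^1B(t)\,dt.\tag{13}$$

**Step 2: a bound depending only on $\|u_0\|$.** Let $u_0$ be smooth with $\|u_0\|<r$. We have $U\xi=R_\varphi^{-1}\partial_\xi\varphi$ and $U^{-1}\xi=R_\varphi\partial_\xi(\varphi^{-1})$. Lemma 1 and the product estimate in (T1) give
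$$\|U(t)^{\pm1}\xi\|\le\beta\|\xi\|+C'|\xi|_\infty\qquad(0\le t\le1).\tag{14}$$
The constant $C'$ depends on higher norms of $\varphi$, but $\beta$ depends only on $r$.

For a unit vector $v$ we have $1=\langle(U^{-1})^*v,Uv\rangle$. Hence $\langle Bv,v\rangle\ge\|Uv\|^{-2}$, and
$$\langle\bar Bv,v\rangle\ge(\beta+C'|v|_\infty)^{-2}.$$
So $\bar B$ is invertible, and the operator (13) is Fredholm of index zero.

Let $v_n\rightharpoonup0$ with $\|v_n\|=1$. Then $|v_n|_\infty\to0$, so $y_n=(\bar B+K_1)v_n$ satisfies $\liminf\|y_n\|\ge\beta^{-2}$. Apply (14) for $U(1)^{-1}$ to the weakly null sequence $U(1)y_n$. This gives $\liminf\|U(1)y_n\|\ge\beta^{-3}$. By Lemma 1,
$$\liminf_n|d\operatorname{Exp}(u_0)v_n|_s\ge c_r>0,\tag{15}$$
where $c_r$ depends only on $r$.

**Step 3: general $u_0$.** The map $u_0\mapsto d\operatorname{Exp}(u_0)\in L(\mathfrak g,\mathbb H)$ is norm continuous. By density, (15) holds for all $u_0\in\mathfrak g$ with $\|u_0\|<r$.

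A bounded operator between Hilbert spaces that sends no weakly null sequence of unit vectors to a norm-null sequence has finite-dimensional kernel and closed range. So $d\operatorname{Exp}(u_0)$ is always semi-Fredholm. Its index is locally constant in $u_0$, and it is zero at smooth $u_0$. ∎

**Proof of Theorem A(1).** After translating, and rescaling time (which multiplies $\sigma$ by a constant), we must show that $\psi=\operatorname{Exp}(u_0)\in G^k$ implies $u_0\in\mathfrak g^k$. We may assume $k<\infty$.

The kernel of $d\operatorname{Exp}(u_0)$ is finite-dimensional. Choose smooth maps $\zeta_1,\dots,\zeta_l:M\to\mathbb R^N$ such that
$$p(F)=\Big(\int_MF\cdot\zeta_i\Big)_{i\le l}$$
is injective on this kernel. Define $\Phi:TG\to\mathbb H\times\mathbb H\times\mathbb R^l$ by
$$\Phi(h,F)=\big(h,\ \gamma_{h,F}(1),\ p(F)\big),$$
where $\gamma_{h,F}$ is the magnetic geodesic with initial data $(h,F)$.

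At $(e,u_0)$, the differential of the first two components is block triangular, with diagonal entries the identity and $d\operatorname{Exp}(u_0)$. So $d\Phi$ is injective there and has closed range. By the inverse function theorem, there is a smooth map $\Psi$, defined near $\Phi(e,u_0)$, such that $\Psi\circ\Phi$ is the identity near $(e,u_0)$.

The family $V_\tau=(h_\tau,u_0\circ h_\tau)$ is continuous in $TG$. For small $\tau$, right invariance therefore gives
$$(h_\tau,u_0\circ h_\tau)=\Psi\big(h_\tau,\ \psi\circ h_\tau,\ p(u_0\circ h_\tau)\big).\tag{16}$$
The first argument of $\Psi$ is smooth in $\tau$. The second is $C^k$, by Lemma 4. The third is smooth, because a change of variables moves $h_\tau$ onto the smooth maps $\zeta_i$. So $\tau\mapsto u_0\circ h_\tau$ is $C^k$ near $0$. Lemma 4 gives $u_0\in\mathfrak g^k$. ∎

**Proof of Theorem A(2).** Apply Theorem 3 to the corresponding magnetic geodesics, with $T_n=1$ and $\epsilon_n=0$. Along a subsequence, $(\varphi_n(t_0),\dot\varphi_n(t_0))$ converges in $TG$ for some $t_0$. Flowing back to time $0$ gives $u_n\to u_0$ in $\mathfrak g$.

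For large $n$, identity (16) holds for $u_n$ and $\psi_n=\operatorname{Exp}(u_n)$ near $\tau=0$, with the same $\Psi$ and $p$. The derivatives at $\tau=0$ of the three arguments of $\Psi$ converge up to order $k$. By the chain rule and Lemma 4, $u_n\to u_0$ in $\mathfrak g^k$. ∎

**Proof of the first assertion of Theorem A.** Give $\Omega_\psi$ the Riemannian metric
$$\|W\|_*^2+dE(W)^2.\tag{17}$$
On sets of bounded energy it is uniformly equivalent to $\|W\|_*^2$.

This metric is complete. A Cauchy sequence $\varphi_n$ has bounded energy and converges in $H^1([0,1],\mathbb H)$. By Lemma 1 the maps $\varphi_n(t)^{-1}$ are uniformly Lipschitz. So the limit is a path of diffeomorphisms, and it lies in $\Omega_\psi$.

By Ekeland's variational principle and Theorem 3, $E$ attains its infimum on $\Omega_\psi$. The minimizer is a length-minimizing geodesic. If $\psi\in G^\infty$, its initial velocity is smooth by part (1), so it is smooth on $[0,1]\times M$. Right translation handles general endpoints. ∎

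## 5. Connecting and periodic orbits

With Theorem 3 available, the arguments of this section adapt the finite-dimensional ones of Contreras [C], Merry [Me] and Asselle–Benedetti [AB]. We use the complete metric (17) and write $\rho=\sqrt{2\kappa}$.

The one-form $\vartheta$ on $\Omega_\psi$ is closed. Its integral along a family of paths is the flux of $\sigma$ through the surface that the family sweeps out. For a primitive $\mathcal A$ of $\vartheta$, put
$$F_\rho=\rho\,\ell-\mathcal A,\qquad\text{so that}\qquad dF_\rho=\frac\rho\ell\Big(dE-\frac\ell\rho\,\vartheta\Big)\quad\text{where }\ell>0.$$
The free-time action of a path traversed in time $T$ is $\ell^2/(2T)+\kappa T-\mathcal A$. Its minimum over $T$ is $F_\rho$, attained at $T=\ell/\rho$. A zero of $dF_\rho$, traversed in that time, is a magnetic geodesic of energy $\kappa$.

Theorem 3 gives the following.

**(PS)** *A sequence in $\Omega_\psi$ with $\|dF_\rho\|\to0$, on which $\ell$ is bounded and bounded away from zero, has a convergent subsequence.*

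### Proof of Theorem C

Suppose $c_u<\infty$. Then $\sigma$ has zero flux through every sphere, so its lift to the universal cover $\hat G$ has a primitive $\hat\alpha$. Let $\mathcal A(\varphi)$ be the integral of $\hat\alpha$ along the lift of $\varphi$ that starts at the identity.

Let $\mathcal C$ be a component of $\Omega_\psi$, and choose $\rho'$ with $\sqrt{2c_u}<\rho'<\rho$. Following $\varphi\in\mathcal C$ by the reverse of a fixed path in $\mathcal C$ gives a contractible loop. Since length is at most $\ell$, the definition of $c_u$ gives $\mathcal A\le\rho'\ell+C$ on $\mathcal C$. Hence
$$F_\rho\ge(\rho-\rho')\,\ell-C\quad\text{on }\mathcal C.\tag{18}$$

Since $\psi\ne e$, Lemma 1 shows that $\ell$ is bounded away from zero. So $F_\rho$ is smooth and bounded below on the complete manifold $\mathcal C$, and it satisfies the Palais–Smale condition. By Palais' theorem [P], it attains its infimum and has at least $\operatorname{cat}(\mathcal C)$ critical points. All of them lie in $G^k$, by Theorem A(1).

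If $\pi_1(G)$ is infinite, there are infinitely many components.

Suppose instead that $\pi_{2j+1}(G)\otimes\mathbb Q\neq0$. Each component is homotopy equivalent to the identity component $\mathcal L$ of the based loop space of $G$. The rational Hurewicz map of $\mathcal L$ is injective [MM]. So there are a based map $S^{2j}\to\mathcal L$ and a class $c\in H^{2j}(\mathcal L;\mathbb Q)$ that pulls back to a generator.

Multiply $n$ copies of this map to get a map $(S^{2j})^n\to\mathcal L$. It pulls $c$ back to the sum $c_1+\dots+c_n$ of the generators, whose $n$-th power is $n!\,c_1\cdots c_n\neq0$. So $\mathcal L$ has infinite cup length, and $\operatorname{cat}(\mathcal C)=\infty$.

Finally, let $0<\kappa<c_u$. Then some disc has flux greater than $\rho$ times the length of its boundary. Translate this boundary so that it passes through $e$, and run through it many times at speed $\rho$ before following a given path. The action tends to $-\infty$. If $\mathcal A$ is multivalued, the same argument applies on the cover where it is defined. ∎

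### Proof of Theorem D

Let $\Omega^0\subset\Omega_e$ be the component of the constant loop.

**Critical loops close up smoothly.** Let $\varphi:[0,T]\to G$ be a contractible magnetic geodesic with $\varphi(0)=\varphi(T)=e$. It is smooth by Theorem A(1). Since $U(0)$ and $U(T)$ are the identity, (12) gives
$$\langle u(T)-u(0),\xi\rangle=\int_0^T\sigma(u,U\xi)\,dt\qquad(\xi\in\mathfrak g^\infty).$$
Let $\Delta$ be a disc bounded by $\varphi$. Up to sign, the right side is the derivative at $\tau=0$ of the flux through $\Delta\circ\exp(\tau\xi)$. This flux is constant, by right invariance. So $u(T)=u(0)$, and $\varphi$ is periodic.

It therefore suffices to find a zero of $dF_\rho$ in $\Omega^0$ with $\ell>0$.

**Two minimax families.** Let $\mathcal N=\Omega^0$ if $c_u<\infty$. Otherwise let $\mathcal N$ be the universal cover of $\Omega^0$. Let $o\in\mathcal N$ be the constant loop or a fixed lift of it, and normalize $\mathcal A(o)=0$. Then $\mathcal N$ is complete, and $\mathcal A$ is the flux through a capping disc.

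In case (1), fix $\rho_1\in(0,\sqrt{2c_u})$. By the definition of $c_u$, there is $\gamma_1\in\mathcal N$ with $F_{\rho_1}(\gamma_1)<0$. We consider $\rho\in(0,\rho_1)$, and let $\mathcal F$ consist of the images of paths from $o$ to $\gamma_1$.

In case (2), let $\mathcal F$ consist of the images of the based maps in a fixed nonzero class of $\pi_{j-1}(\mathcal N,o)=\pi_j(G)$.

In both cases put
$$m(\rho)=\inf_{K\in\mathcal F}\max_KF_\rho.$$

**Short loops.** By Lemma 1, loops with small $\ell$ lie in a convex chart around $e$. The flux $\mathcal A_0$ through the cone over such a loop satisfies $|\mathcal A_0|\le C\ell^2$, and $\mathcal A-\mathcal A_0$ is locally constant. Fix $\delta>0$ so small that these statements hold for $\ell<2\delta$, and $C\delta\le\rho/8$.

Every $K\in\mathcal F$ contains a point with $\ell\ge\delta$. Otherwise, in case (1), we would have $F_\rho=\rho\ell-\mathcal A_0\ge0$ on $K$, although $F_\rho(\gamma_1)<0$. In case (2) the sphere could be contracted inside the chart.

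From a point of $K$ with $\ell\le\delta/2$, follow a path in $K$ until $\ell$ first equals $\delta$. Along it, $F_\rho$ increases by at least $\rho\delta/2-2C\delta^2\ge\rho\delta/4$. Thus
$$F_\rho\le\max_KF_\rho-\rho\delta/4\quad\text{on }K\cap\{\ell\le\delta/2\}.\tag{19}$$
Applying this at $o$ gives $m:=m(\rho)\ge\rho\delta/4>0$.

**An energy bound.** We claim that there are $K_n\in\mathcal F$, numbers $\epsilon_n\downarrow0$ and a constant $E_0$ such that
$$\max_{K_n}F_\rho\to m,\qquad E\le E_0\ \text{ on }K_n\cap\{F_\rho\ge m-\epsilon_n\}.\tag{20}$$
In case (2) this follows from (18), which also holds on $\Omega^0$.

In case (1) it holds for almost every $\rho$, by Struwe's monotonicity argument [St]. The function $m(\cdot)$ is nondecreasing, so it is differentiable almost everywhere. At a point $\rho$ of differentiability we can choose $K_n$ and a constant $C_1$ with
$$\max_{K_n}F_{\rho+\epsilon_n}\le m+C_1\epsilon_n.$$
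Then $\max_{K_n}F_\rho\to m$. On $K_n\cap\{F_\rho\ge m-\epsilon_n\}$ we have $\ell=(F_{\rho+\epsilon_n}-F_\rho)/\epsilon_n\le C_1+1$. This proves (20).

**Deformation.** Suppose that (20) holds and that $dF_\rho$ has no zero with $\ell>0$. By (PS), applied in $\Omega^0$, there is $\epsilon>0$ such that
$$\|dF_\rho\|\ge\epsilon\quad\text{on }\{\ell\ge\delta/2,\ E\le E_0+1\}.$$

Choose a locally Lipschitz function $\chi:\mathcal N\to[0,1]$ that vanishes where $\ell\le\delta/4$ or $F_\rho\le0$, and equals $1$ where $\ell\ge\delta/2$ and $F_\rho\ge m/2$. The flow of
$$-\chi\,\frac{\nabla F_\rho}{1+\|\nabla F_\rho\|}$$
is global, does not increase $F_\rho$, and preserves $\mathcal F$. By (17), it changes $E$ by at most $1$ in unit time.

Let $n$ be large. Suppose that a point of $K_n$ still has $F_\rho\ge m-\epsilon_n$ at time $1$. By (20), $E\le E_0+1$ along its orbit. By (19), applied to the deformed sets, $\ell>\delta/2$ along its orbit. So $F_\rho$ has decreased by at least $\epsilon^2/(1+\epsilon)$. This is impossible for large $n$, because $\max_{K_n}F_\rho-(m-\epsilon_n)\to0$.

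Hence the time-one image of $K_n$ has maximum less than $m$, contradicting the definition of $m$. This proves (2). It also proves (1), on letting $\rho_1$ increase to $\sqrt{2c_u}$. ∎

## 6. Examples

### Fields with an invariant primitive

The main theorem of [MR1] assumes that the lift of $\sigma$ to $\hat G$ has a right-invariant primitive. Deck transformations are right translations, so this primitive descends to a right-invariant one-form $\alpha$ on $G$.

Write $\alpha_e=\langle a,\cdot\rangle$. The dual vector field $\varphi\mapsto a\circ\varphi$ is smooth, so $a$ is smooth by Lemma 4. Hence
$$\sigma(u,v)=-\int_Mg(Aa,[u,v]).\tag{21}$$
This is bounded by $C|u|_{C^1}|v|_{C^1}$, so $Y$ is compact. Stokes' theorem gives $c_u\le\frac12\|a\|^2$. Thus $c_u$ is at most the critical value defined in [MR1].

### A field with $c_u<\infty$ and no invariant primitive

Let $M$ be a closed oriented hyperbolic surface with area form $\omega$. On the area-preserving group $G$, put
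$$\sigma_\varphi(V,W)=\int_M\omega_{\varphi(x)}\big(V(x),W(x)\big)\,\omega(x).$$
This form is smooth and right-invariant, and its Lorentz force is compact.

On the hyperbolic plane, the area form has the primitive $\theta=dx/y$, which has norm $1$. A point of $\hat G$ determines a lift of the underlying diffeomorphism to the plane. Let $\operatorname{ev}_z$ be the evaluation of this lift at $z$, and let $D$ be a fundamental domain. Then
$$\hat\alpha=\int_D(\operatorname{ev}_z^*\theta)\,\omega(z)$$
is a primitive of the lift of $\sigma$. It is bounded, since $|\hat\alpha(u\circ\varphi)|\le\|u\|_{L^1}\le C\|u\|$. So $\sigma$ is closed and $c_u<\infty$.

Suppose that $\sigma$ had an invariant primitive, and put $\mu=g(Aa,\cdot)$. For divergence-free $u$ and $v$, formula (21) becomes $\sigma(u,v)=\int d\mu(u,v)\,\omega$. Write $\omega-d\mu=f\omega$. Then
$$\int_Mf\,\omega(u,v)\,\omega=0\qquad\text{for all }u,v\in\mathfrak g^\infty.$$
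Testing with Hamiltonian fields shows that $f$ is constant, and Stokes' theorem gives $f=1$. But $\omega(u,v)\,\omega=\iota_u\omega\wedge\iota_v\omega$, so the intersection form on $H^1(M)$ would vanish. This is a contradiction.

The critical value of [MR1] is therefore infinite for this field, while Theorem C applies at all sufficiently large energies.

### Hopf–Rinow can fail on a Hilbert Lie group

Atkin [At] constructed a complete Hilbert manifold with two points that no geodesic joins. The following example is homogeneous.

**Proposition 6.** *There is a contractible, two-step nilpotent Hilbert Lie group with a strong right-invariant metric whose exponential map is not surjective.*

*Proof.* Let $H=L^2([0,1],\mathbb C)$, regarded as a real Hilbert space, and put $(Jz)(\lambda)=i\lambda z(\lambda)$. On $H\times\mathbb R$ define
$$(z,h)(z',h')=\big(z+z',\ h+h'+\tfrac12\langle Jz',z\rangle\big).$$
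The metric $\|dz\|^2+\big(dh-\frac12\langle Jz,dz\rangle\big)^2$ is strong and right-invariant. Along a geodesic, $\theta=\dot h-\frac12\langle Jz,\dot z\rangle$ is constant and $\ddot z=\theta J\dot z$. So a geodesic from the identity with $\dot z(0)=v$ satisfies
$$|z(1)(\lambda)|=|v(\lambda)|\,|\operatorname{sinc}(\theta\lambda/2)|,\qquad\operatorname{sinc}x=\frac{\sin x}{x}.$$

Suppose that $z(1)(\lambda)=1-\lambda$. If $|\theta|>2\pi$, then $|v|$ has a pole at $\lambda=2\pi/|\theta|\in(0,1)$, so $v\notin H$. Hence $|\theta|\le2\pi$.

It follows that $\operatorname{sinc}(\theta\lambda/2)\ge\operatorname{sinc}(\pi\lambda)\ge1-\lambda$, so $\|\dot z\|=\|v\|\le1$. Therefore
$$|h(1)|\le|\theta|+\tfrac12\int_0^1\|z\|\,\|\dot z\|\,dt\le2\pi+\tfrac14<7.$$
No geodesic joins the identity to $(1-\lambda,\,7)$. ∎

This group is $L^2$-regular, since its evolution equation is solved by two integrations. So the weak closedness hypothesis in [BHM] and [MR1] cannot be removed for general half-Lie groups.
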